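# A bijective proof of the Kazhdan–Lusztig formula for sparse paving matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Nasr and Radcliffe expressed the Kazhdan–Lusztig coefficients of a sparse paving matroid in terms of skew Young tableaux, and proved that these coefficients are nonnegative. We give a short proof of both statements, starting from the definition. The formula follows from one bijection, which changes at most one letter of a word and appends another. The uniform case is not assumed. Nonnegativity follows from the reflection principle and elementary counting.

## 1. Introduction

### The theorem

For a matroid $M$, let $\mu$ be the Möbius function of its lattice of flats, and let $\hat 0$ be the least flat. The *Kazhdan–Lusztig polynomial* $P_M$ [EPW] equals $1$ in rank $0$. In rank $d>0$ it is determined by $\deg P_M<d/2$ and

$$
t^dP_M(1/t)=\sum_{H\le G}\mu(\hat0,H)\,t^{\operatorname{rk}G-\operatorname{rk}H}\,P_{M/G}(t), \tag{1}
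$$

where the sum is over pairs of flats. This is the usual recursion with the characteristic polynomials written out. As in [LNR2], $P_M$ depends only on the lattice of flats.

Let $M$ have rank $d$ on a set $E$ of size $n=m+d$, and let $\mathcal{CH}$ be the family of $d$-sets that are not bases. The matroid is *sparse paving* if any two members of $\mathcal{CH}$ share at most $d-2$ elements. The members of $\mathcal{CH}$ are then its circuit-hyperplanes.

For $a,b\ge2$ and $i\ge1$, take a rectangle with $2$ rows and $i+1$ columns. Attach $a-2$ cells below its left column and $b-2$ cells above its right column. Here is the shape for $(a,i,b)=(4,3,4)$, with its four parts labelled:

$$
\begin{array}{cccc}
&&&\mathsf R\\ &&&\mathsf R\\
\mathsf U&\mathsf U&\mathsf U&\mathsf U\\
\mathsf D&\mathsf D&\mathsf D&\mathsf D\\
\mathsf L&&&\\ \mathsf L&&&
\end{array}
$$

Let $\operatorname{skyt}(a,i,b)$ be the number of standard tableaux of this shape. Let $\overline{\operatorname{skyt}}(i,b)$ count those with $a=2$ that have the entry $1$ at the top of the left column. By convention, $\operatorname{skyt}(a,0,b)=1$ and $\overline{\operatorname{skyt}}(0,b)=0$. For $i\geq1$, a count with $a<2$ or $b<2$ is $0$.

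**Theorem** (Lee–Nasr–Radcliffe [LNR2]). *Let $M$ be a sparse paving matroid of rank $d$ on $m+d$ elements, and let $c=|\mathcal{CH}|$. For every $i\ge0$,*

$$
[t^i]P_M(t)=\operatorname{skyt}(m+1,i,d-2i+1)-c\cdot\overline{\operatorname{skyt}}(i,d-2i+1),
$$

*and this number is nonnegative.*

### Previous proofs

The original proof of the formula uses inclusion–exclusion over intersections of circuit-hyperplanes. It then appeals to the computation in [LNR1], which rests on an alternating-sum evaluation of $\operatorname{skyt}$.

The simplest later route I know is due to Ferroni and Vecchi [FV]. They use relaxation to express $P_M$ through the polynomials of uniform matroids; see [FNV, KNPV, FS] for extensions. This route takes the uniform case as input. That case has been obtained using symmetric functions [GPY], binomial summation [GLXYZ, LNR1], and inverse Kazhdan–Lusztig polynomials with the Pieri and Littlewood–Richardson rules [GXY].

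For nonnegativity, [LNR2] converts the alternating sum to a positive sum by iterated integration. It then treats separately $m=1$, $m=2$, $i=1$ (with an exceptional pair), $i=2$ (in two ranges), and $m,i\ge3$. Nonnegativity for all matroids is a deep theorem of singular Hodge theory [BHMPW]; see also [AHL]. The recent proofs of unimodality [XZ] and real-rootedness [Z] for sparse paving matroids start from the known formulas, and [Z] reuses the estimates of [LNR2].

### What is new

The contribution is the proof.

- Sections 2 and 3 prove the formula, including the uniform case, by a single bijection with two-coloured Motzkin paths. No tableau number is evaluated, and no summation identity or symmetric function is needed. To my knowledge this is the first bijective proof.
- Section 4 obtains the key estimate of [LNR2] from a reflection and an injection. Three cases of a few lines each then give nonnegativity.

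Apart from basic facts about matroids and Möbius functions, the only result used without proof is the hook-length formula. It is used once, in Section 4.

## 2. The bijection

Fix $m\ge1$. For $e\ge1$ put

$$
A_e=\sum_{i\ge0}\operatorname{skyt}(m+1,i,e-2i+1)\,t^i,\qquad
B_e=\sum_{i\ge0}\overline{\operatorname{skyt}}(i,e-2i+1)\,t^i .
$$

Both have degree less than $e/2$, and $A_1=1$, $B_1=0$. The formula to be proved is $P_M=A_d-cB_d$.

Encode a tableau by the word whose $k$th letter is the label of the cell containing $k$. Each labelled part is a single row or column, so the word determines the tableau. The tableau conditions become:

- **(D)** The letters $\mathsf U$ and $\mathsf D$ occur equally often, and no prefix has more $\mathsf D$'s than $\mathsf U$'s.
- **(L)** Every $\mathsf L$ has a $\mathsf D$ somewhere before it.
- **(R)** Every $\mathsf R$ has a $\mathsf U$ somewhere after it.

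Thus $\operatorname{skyt}(a,i,b)$ counts such words with $i+1$ letters $\mathsf U$, $a-2$ letters $\mathsf L$ and $b-2$ letters $\mathsf R$. This also holds for $i=0$, when the only word is $\mathsf R^{b-2}\mathsf{UDL}^{a-2}$. For $i\ge1$, $\overline{\operatorname{skyt}}(i,b)$ counts the words with $a=2$ that begin with $\mathsf U$.

Call a polynomial $f$ *palindromic* if $t^df(1/t)=f(t)$.

**Proposition 1.** *Let $d\ge2$ and $n=m+d$. The following polynomials are palindromic:*

$$
\alpha=t^d+\sum_{j=0}^{d-1}\binom nj t^jA_{d-j},\qquad
\beta=(d-1)t^{d-1}+\sum_{j=0}^{d-1}\binom dj t^jB_{d-j}.
$$

*Proof.* Introduce a fifth letter $\mathsf O$, subject to no condition. Among words in $\mathsf U,\mathsf D,\mathsf R,\mathsf O$, let

- $\mathcal W$ be the set of words of length $d+1$ satisfying (D) and (R);
- $\mathcal M$ be the set of words of length $d$ satisfying (D). These are the two-coloured Motzkin paths.

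Let $\operatorname{wt}(w)$ be the total number of $\mathsf D$'s and $\mathsf O$'s in $w$. Let $x(w)$ be the position of the first $\mathsf D$, with $x(w)=d+1$ if there is none.

**Step 1: $\alpha$ and $\beta$ are sums over $\mathcal W$.** We claim that

$$
\alpha=\sum_{w\in\mathcal W}\binom{n-x(w)}{m-1}t^{\operatorname{wt}(w)-1},
\qquad
\beta=\sum_{\substack{w\in\mathcal W\\ w_1=\mathsf U,\ x(w)\le d}}t^{\operatorname{wt}(w)-1}. \tag{2}
$$

A word counted by $A_{d-j}$ has length $n-j$, and $j$ letters $\mathsf O$ can be inserted into it in $\binom nj$ ways. So $\alpha-t^d$ is the sum of $t^{\operatorname{wt}-1}$ over all words of length $n$ that satisfy (D), (L), (R), have $m-1$ letters $\mathsf L$, and contain a $\mathsf U$. Deleting the $\mathsf L$'s leaves a word $w\in\mathcal W$ other than $\mathsf O^{d+1}$. Given such a $w$, the $\mathsf L$'s may occupy any $m-1$ of the last $n-x(w)$ positions. The word $\mathsf O^{d+1}$ supplies the term $t^d$. This proves the first identity.

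For $\beta$, insert $j$ letters $\mathsf O$ anywhere after the initial $\mathsf U$ of a word counted by $B_{d-j}$, in $\binom dj$ ways. This produces the words of $\mathcal W$ that begin with $\mathsf U$ and have at least two $\mathsf U$'s. All of them have $x\le d$. The other words of $\mathcal W$ beginning with $\mathsf U$ are $\mathsf{UO}^r\mathsf{DO}^{d-1-r}$ for $0\le r\le d-1$. These have weight $d$, and exactly $d-1$ of them have $x\le d$. This proves (2).

**Step 2: a bijection $\varphi:\mathcal M\to\mathcal W$.**

> If $w$ satisfies (R), append $\mathsf O$. Otherwise, change its last $\mathsf R$ to $\mathsf U$ and append $\mathsf D$.

For example, when $d=2$ the words $\mathsf{OO},\mathsf{UD},\mathsf{OR},\mathsf{RO},\mathsf{RR}$ go to $\mathsf{OOO},\mathsf{UDO},\mathsf{OUD},\mathsf{UOD},\mathsf{RUD}$.

The result satisfies (D) and (R), and in the second case the changed letter is its last $\mathsf U$.

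To invert $\varphi$, note that every word of $\mathcal W$ ends in $\mathsf O$ or $\mathsf D$. Delete this letter and, if it was $\mathsf D$, change the last $\mathsf U$ to $\mathsf R$. In that case (D) is preserved, because every proper prefix containing the last $\mathsf U$ had more $\mathsf U$'s than $\mathsf D$'s. Moreover, the new $\mathsf R$ is followed by no $\mathsf R$ and no $\mathsf U$, so $\varphi$ changes it back. Hence $\varphi$ is a bijection.

The map $\varphi$ preserves $x$ and raises the weight by one. It preserves the first letter except when $w=\mathsf{RO}^{d-1}$, and that word has $x=d+1$. Every word of $\mathcal M$ beginning with $\mathsf U$ has $x\le d$. So (2) becomes

$$
\alpha=\sum_{w\in\mathcal M}\binom{n-x(w)}{m-1}t^{\operatorname{wt}(w)},
\qquad
\beta=\sum_{w\in\mathcal M,\ w_1=\mathsf U}t^{\operatorname{wt}(w)}. \tag{3}
$$

**Step 3: symmetry.** Interchanging $\mathsf O$ and $\mathsf R$ is an involution of $\mathcal M$, familiar from the symmetry of the Narayana numbers. It leaves every $\mathsf U$ and $\mathsf D$ in place. It replaces the weight $\#\mathsf D+\#\mathsf O$ by $\#\mathsf U+\#\mathsf R=d-\operatorname{wt}(w)$. Hence both sums in (3) are palindromic. ∎

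## 3. Proof of the formula

We use the $Z$-polynomial of Proudfoot, Xu and Young [PXY],

$$
Z_M(t)=\sum_{F\text{ flat}}t^{\operatorname{rk}F}P_{M/F}(t).
$$

It is known to be palindromic, and this property characterises $P_M$ [PXY, BV]. It is used for paving matroids in [KNPV]. To see the palindromicity, apply (1) to each $M/F$:

$$
t^dZ_M(1/t)=\sum_{F\le H\le G}\mu(F,H)\,t^{\operatorname{rk}G-\operatorname{rk}H}P_{M/G}(t)=Z_M(t).
$$

The last equality holds because $\sum_{F\le H}\mu(F,H)$ is $1$ for $H=\hat0$ and $0$ otherwise.

If $d=0$, then $P_M=1$. If $d=1$, then $Z_M=P_M+t$, so again $P_M=1$. If $m=0$, then $c=0$ and induction on $d$ gives $Z_M=P_M-1+(1+t)^d$, so $P_M=1$. These values agree with the formula.

Now let $m\ge1$ and $d\ge2$, and induct on $d$. A $(d-1)$-set lies in $m+1\ge2$ sets of size $d$, at most one of which is in $\mathcal{CH}$. It is therefore independent, and its closure is either itself or that member of $\mathcal{CH}$. So the flats of rank $j\le d-2$ are the $j$-sets, and the number of hyperplanes is

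$$
h=\binom n{d-1}-c(d-1).
$$

For a $j$-set $F$ with $j\le d-2$, the contraction $M/F$ is sparse paving of rank $d-j$ on $m+d-j$ elements. Its circuit-hyperplanes are the sets $C\setminus F$ with $F\subseteq C\in\mathcal{CH}$. Summed over all $j$-sets $F$, their number is $c\binom dj$. By induction,

$$
\begin{aligned}
Z_M-P_M&=t^d+ht^{d-1}+\sum_{j=1}^{d-2}t^j\left(\binom njA_{d-j}-c\binom djB_{d-j}\right)\\
&=\alpha-c\beta-(A_d-cB_d).
\end{aligned}
$$

By Proposition 1, $P_M-(A_d-cB_d)=Z_M-\alpha+c\beta$ is palindromic. Its degree is less than $d/2$, so it is zero. ∎

## 4. Nonnegativity

We may assume $i\ge1$, $m\ge1$ and $d\ge2i+1$, since otherwise the coefficient is $0$ or $1$. Put

$$
p=d-2i-1,\qquad u=m+i,\qquad v=p+i+1=d-i,\qquad N=\frac{n!}{i!^2\,p!\,(m-1)!},
$$

so that $n=u+v$. Write $S_p=\operatorname{skyt}(m+1,i,p+2)$ and $\overline S=\overline{\operatorname{skyt}}(i,p+2)$. We must show that $c\,\overline S\le S_p$.

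**Lemma 2.** $\displaystyle S_p\ge\frac{iN}{u(u+1)v(v-1)}$.

This bound is the first term of a sum in [LNR2]. The recurrence (4) below appears in [XZ], where it is derived by telescoping a formula of [GLXYZ]. We obtain both directly from the words.

*Proof.* Keep $m$ and $i$ fixed, so that lowering $p$ by one lowers $n$ and $v$ by one. Counts with index $-1$ are zero.

Consider all words with $i+1$ letters $\mathsf U$, $i+1$ letters $\mathsf D$, $m-1$ letters $\mathsf L$ and $p$ letters $\mathsf R$ that satisfy (L) and (R). Each is a shuffle of a $\{\mathsf D,\mathsf L\}$-word of length $u$ beginning with $\mathsf D$ and a $\{\mathsf U,\mathsf R\}$-word of length $v$ ending with $\mathsf U$. Their number is

$$
T_p=\binom nu\binom{u-1}i\binom{v-1}i=\frac N{uv}.
$$

If such a word violates (D), interchange $\mathsf U$ and $\mathsf D$ in the shortest prefix with more $\mathsf D$'s than $\mathsf U$'s. This prefix contains the first $\mathsf D$ but not the last $\mathsf U$. We obtain a word with $i+2$ letters $\mathsf U$ and $i$ letters $\mathsf D$, in which every $\mathsf L$ follows the first $\mathsf U$ and every $\mathsf R$ precedes the last $\mathsf U$. Every such word arises exactly once: the inverse reflects the shortest prefix with more $\mathsf U$'s than $\mathsf D$'s.

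In the reflected words the $\mathsf D$'s are unconstrained. Hence

$$
S_p=T_p-\binom niY_p,
$$

where $Y_p$ counts the possible words of length $n-i$ left after deleting the $\mathsf D$'s. Such a word begins with $\mathsf R$ or $\mathsf U$. There are $Y_{p-1}$ that begin with $\mathsf R$. After an initial $\mathsf U$, the $\mathsf L$'s are unconstrained, and the other $v$ letters need only end in $\mathsf U$. Thus

$$
Y_p-Y_{p-1}=\binom{n-i-1}{m-1}\binom{v-1}i .
$$

Multiplying the right side by $(n-i)\binom ni=n\binom{n-1}i$ gives $N/v$. Since $n-i=u+p+1$, we get

$$
(n-i)S_p-nS_{p-1}=N\left(\frac{u+p+1}{uv}-\frac p{u(v-1)}-\frac1v\right)=\frac{iN}{uv(v-1)}. \tag{4}
$$

Finally, a word counted by $S_p$ with one marked $\mathsf R$ is determined by the position of that letter and the word left after deleting it. Hence $pS_p\le nS_{p-1}$, and the left side of (4) is at most $(n-i-p)S_p=(u+1)S_p$. ∎

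Next we compute $\overline S$. Delete the cell containing $1$, rotate by $180^\circ$, and replace each entry $k$ by $d+2-k$. This identifies the tableaux counted by $\overline S$ with the standard tableaux of shape $(i+1,i,1^p)$. By the hook-length formula [FRT], their number is $d!$ divided by the product of the hook lengths. The first row contributes $(v+1)(i+1)!/2$ to this product, the second row $(v-1)(i-1)!$, and the other rows $p!$. Therefore

$$
\binom nd\overline S=\frac{2iN}{m(i+1)(v+1)(v-1)}. \tag{5}
$$

Each $(d-1)$-set lies in at most one member of $\mathcal{CH}$, and each $(d+1)$-set contains at most one. So $cd\le\binom n{d-1}$ and $cm\le\binom n{d+1}$. This gives the standard bound (see [FV])

$$
c\le\frac1K\binom nd,\qquad K=\max(m,d)+1. \tag{6}
$$

By Lemma 2, (5) and (6), the inequality $c\,\overline S\le S_p$ holds whenever

$$
f\le K+\frac Kv,\qquad\text{where}\quad
f=\frac{2u(u+1)}{m(i+1)}=\frac2{i+1}\left(m+\frac{i(i+1)}m+2i+1\right).
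$$

**Case 1: $m\le i(i+1)$.** Here $m+i(i+1)/m\le 1+i(i+1)$, so $f\le2i+4$. Since $K\ge v+i+1$ and $v\ge i+1$,

$$
K+\frac Kv\ \ge\ \left(v+\frac{i+1}v\right)+i+2\ \ge\ 2i+4 .
$$

**Case 2: $m>i(i+1)$ and $i\ge2$.** Here $m>6$. Since $K\ge m+1$ and $K>v$,

$$
f<\frac{2m}{i+1}+4\le\frac{2m}3+4<m+2<K+\frac Kv .
$$

**Case 3: $i=1$ and $m\ge3$.** Here we argue directly. Since $d\ge3$, the coefficients of $t$ and $t^{d-1}$ in $Z_M$ are $[t]P_M+n$ and $h$. Thus $[t]P_M=h-n$, as in [EPW]. The inequality $h\ge n$ is classical [Gr], and in our setting it has a short proof.

If $c=0$, then $h=\binom n{d-1}\ge n$. Otherwise fix $C\in\mathcal{CH}$ and put $k=\lceil m/2\rceil\ge2$. For each $(d-2)$-set $F\subset C$, the hyperplanes through $F$ other than $C$ cover the $m$ elements outside $C$. Each has at most $d$ elements, so there are at least $k$ of them. Each meets $C$ exactly in $F$, because any $d-1$ elements of $C$ span $C$. Hence

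$$
h\ge1+\binom d2k\ge1+dk\ge d+2k\ge n,
$$

where the third inequality is $(d-2)(k-1)\ge1$.

This completes the proof of the theorem. ∎
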